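\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Dirac}{\mathsf{D}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\i}{\mathbf{i}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of gap-free Fourier-sparse interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Kane, Price, and Song proved that a sum of $k$ complex exponentials with
arbitrary frequencies in $[-F,F]$ can be learned from noisy samples on $[0,T]$, with
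error at most a constant times the noise plus $\delta$ times the signal. Their algorithm
takes $\poly(k,\log(1/\delta))\log(FT)$ samples and
$\poly(k,\log(1/\delta))\log^2(FT)$ time. We give a short, self-contained proof of this
theorem with the same bounds.

A smooth cutoff turns the signal into a sparse Fourier series, however close its
frequencies are. A Goldreich--Levin search finds the support of that series, and a linear
fit on a neighborhood of the support recovers the signal. The proof needs no hashing, no
Taylor approximation, and no determinant estimates.
\end{abstract}

\section{Introduction}

Suppose that we may evaluate $x(t)=x^*(t)+g(t)$ at any points of $[0,T]$. Here $g$ is an
arbitrary square-integrable function, fixed in advance, and $x^*$ is
\emph{$k$-Fourier-sparse}:
\[
x^*(t)=\sum_{j=1}^k v_je^{2\pi\i f_jt},\qquad v_j\in\mathbb{C},\quad f_j\in\R .
\]
We want to approximate $x^*$ in the norm
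$\|w\|_T=(\frac1T\int_0^T|w(t)|^2\dd t)^{1/2}$.

Frequencies spaced more closely than $1/T$ cannot in general be recovered under
noise~\cite{M15}. Chen, Kane, Price, and Song showed that the signal can be recovered
anyway. We reprove their main result, \cite[Theorem~1.1]{CKPS16}.

\begin{theorem}\label{thm:main}
There is a randomized algorithm with the following guarantee. Let $x=x^*+g$, where $x^*$
is $k$-Fourier-sparse and its frequencies lie in $[-F,F]$. Given $k,F,T,\delta$ and sample
access to $x$ on $[0,T]$, the algorithm returns a $\poly(k,\log(1/\delta))$-Fourier-sparse
signal $\wt x$ such that
\[
\|\wt x-x^*\|_T\le 38\,\bigl(\|g\|_T+\delta\|x^*\|_T\bigr)
\]
with probability at least $1-2^{-k}$. It takes $\poly(k,\log(1/\delta))\cdot\log(FT)$
samples and $\poly(k,\log(1/\delta))\cdot\log^2(FT)$ time.
\end{theorem}

Throughout, $FT\ge2$ and $0<\delta\le1/8$; otherwise increase $F$ or decrease $\delta$. As
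in~\cite{CKPS16}, time is counted in exact operations on real numbers, including
elementary functions and uniform random draws.

The proof quotes nothing beyond textbook Fourier analysis and probability. Our aim is
simplicity, and the polynomials in $k$ are much larger than the best known ones.

\subsection{Related work}

\paragraph{Interpolation without a gap.}
The proof in~\cite{CKPS16} multiplies the signal by a band-limited filter, hashes clusters
of frequencies into bins with a second filter, and locates each cluster from phase
measurements. It then approximates each cluster by a modulated polynomial, using estimates
of Gram determinants. Later work refined this framework and greatly reduced the
exponents~\cite{CP19,SSWZ23,CCSW26a}.

Closest to our approach is the work of Cai, Chen, Shao, and Wang~\cite{CCSW26b}. They
expand the signal in a fixed Haar--Fourier basis and apply a discrete sparse Fourier
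transform, reaching $k\cdot\poly\log(kF)$ samples and time on a unit-scale window. They
treat the relative error as a constant, and the sparsity of their expansion is polynomial
in its inverse, whereas Theorem~\ref{thm:main} requires polylogarithmic dependence. They
also rely on existing sparse transforms and on inequalities from~\cite{E17}. We share
their strategy of passing to a fixed orthonormal basis. Our Lemma~\ref{lem:cover} plays
the role of their near-orthogonality lemma and of \cite[Claim~2.5]{CKPS16}.

\paragraph{Finding large Fourier coefficients.}
The search in Lemma~\ref{lem:heavy} is that of Goldreich and Levin~\cite{GL89} and
Kushilevitz and Mansour~\cite{KM93}, in the residue-class form due to
Mansour~\cite{Man95}. We analyze it for functions that are only in $L^2$. Repeating such a
search on the residual goes back at least to~\cite{GGIMS02}, and coefficient estimates are
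refined iteratively in~\cite{ZGSD06}. The use of a large branching factor to save a
$\log\log$ factor in samples comes from~\cite{HIKP12}.

\paragraph{Exponential sums.}
Lemma~\ref{lem:max} is a version of \cite[Lemma~5.1]{CKPS16}. The sharp order in $k$ is
known from work of K\'os~\cite{K08} and Erd\'elyi~\cite{E17}, but any polynomial suffices
here. Our proof uses a truncation of the frequency-elimination filter that appears in
Zhang~\cite{Z26}. Expanding a smoothly cut-off function over a longer period is the
classical method of Fourier extension; see~\cite{B02}.

\subsection{Our techniques}

\paragraph{Cutting off in time.}
A band-limited filter cannot vanish outside $[0,T]$, so using one requires a bound on the
growth of $x^*$ along the whole line. We use a filter $H$ with compact support in time, and
regard $x^*H$ as a periodic function. We must then show that its Fourier coefficients decay
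quickly away from the $f_j$. This cannot be done term by term, because the $|v_j|$ may be
arbitrarily large compared with $\|x^*\|_T$.

Instead we use the half-period shift from the proof of the Riemann--Lebesgue lemma.
Averaging a function with its translate by $1/(2|f|)$ removes the frequency $f$. Composing
$k$ such averages removes $k$ high frequencies exactly, whatever their coefficients and
spacing, while it barely changes $H$. This argument (Lemma~\ref{lem:filter}) is the main
source of the simplification.

\paragraph{Shrinking the residual.}
Hashing serves to separate a weak cluster from others that may be $1/\delta$ times
stronger. Once the signal is sparse in a fixed orthonormal basis, we can subtract the
strong part and look again. Each round only has to halve the residual, and plain random
sampling is accurate enough for that.

\paragraph{Undoing the cutoff.}
The filter erases the signal near the endpoints, so we finish with a linear fit to the
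unfiltered samples. To see that the fitted space contains a good approximation, we apply
Lemma~\ref{lem:filter} again with a slightly wider filter. This replaces the Taylor
expansions, the Gram determinants, and the conversion from polynomials back to
exponentials.

\subsection{Organization}
Section~\ref{sec:sketch} outlines the argument and Section~\ref{sec:prelim} fixes notation.
Sections~\ref{sec:max} and~\ref{sec:filter} contain the two analytic lemmas, and
Section~\ref{sec:fit} gives the fitting procedure. Section~\ref{sec:freq} finds the
frequencies and Section~\ref{sec:signal} proves Theorem~\ref{thm:main}.
Appendix~\ref{sec:alg} has the pseudocode.

\section{Proof Sketch}\label{sec:sketch}

Rescale time so that the samples come from the middle half of $[0,1]$, and let $\N$ be the
norm of the noise plus $\delta$ times the norm of the signal. The algorithm consists of two
loops, each with about $\log_2(1/\delta)$ rounds.

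The first loop works with $y=xH$ as a function on the circle. By Lemma~\ref{lem:filter},
$y$ is within $\N$ of a Fourier series with $\poly(k,\log(1/\delta))$ terms. We maintain a
list $L$ of integers and an approximation $z$ with frequencies in $L$. In each round we add
the heavy frequencies of $y-z$ to $L$ (Lemma~\ref{lem:heavy}) and refit $z$
(Lemma~\ref{lem:fit}). The effect is
\[
\|y-z_{\mathrm{new}}\|\le\N+\tfrac12\|y-z\| .
\]
At the end, the part of $x^*H$ with frequencies outside $L$ has norm $O(\N)$
(Theorem~\ref{thm:freq}).

Lemma~\ref{lem:cover} turns this into a statement about $x^*$: on the whole sampling
interval, it is within $O(\N)$ of a trigonometric polynomial whose frequencies are integers
close to $L$. The second loop finds such a polynomial by applying the same fitting
procedure to $x$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For an interval $J$, let $\|w\|_J=(\int_J|w|^2)^{1/2}$, and abbreviate
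$\|w\|=\|w\|_{[0,1]}$. We change variables by $t\mapsto\frac14+\frac{t}{2T}$ once and for
all. The samples now come from
\[
I=[\tfrac14,\tfrac34],
\]
the frequencies of $x^*$ lie in $[-2FT,2FT]$, and $\|\cdot\|_T$ becomes
$\sqrt2\,\|\cdot\|_I$. So we must prove
\[
\|\wt x-x^*\|_I\le38\N,\qquad\text{where }\N=\|g\|_I+\delta\|x^*\|_I .
\]
Note that $\delta\|x\|_I\le\N$. We fix the parameters
\[
\eta=\frac1{256k^4},\qquad
p=\Bigl\lceil\log_2\frac{2^{13}k^6}{\delta^2}\Bigr\rceil,\qquad
\Delta=\frac{2kp}{\eta}=512k^5p,\qquad
R=\Bigl\lceil\log_2\frac1\delta\Bigr\rceil,
\]
and write $I_a=[\frac14-a\eta,\frac34+a\eta]$, so that $I_0=I$ and $I_2\subset[0,1]$. For
$A\subset\R$, let $B(A,\lambda)$ be the set of \emph{integers} at distance at most
$\lambda$ from $A$.

\subsection{Facts about the Fourier transform}
The Fourier transform of a finite measure is
$\wh\nu(\xi)=\int e^{-2\pi\i\xi s}\dd\nu(s)$. We identify an integrable function with the
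measure having that density, and $\Dirac$ denotes the unit mass at $0$.

\begin{fact}\label{fac:kill}
If $u$ is Fourier-sparse and $\wh\nu(-f)=0$ for each frequency $f$ of $u$, then
$\int u(t+s)\dd\nu(s)=0$ for all $t$.
\end{fact}
\begin{proof}
A term $ve^{2\pi\i ft}$ of $u$ contributes $ve^{2\pi\i ft}\,\wh\nu(-f)$.
\end{proof}

A function $w\in L^2[0,1]$ has Fourier coefficients
$\wh w(m)=\int_0^1w(t)e^{-2\pi\i mt}\dd t$ for $m\in\Z$. For $E\subseteq\Z$, let $P_Ew$ be
the part of its Fourier series with frequencies in $E$, and let $Q_Ew=w-P_Ew$. Both maps
are orthogonal projections. For finite $E$, let
$W_E=\mathrm{span}\{e^{2\pi\i mt}:m\in E\}$ and
$\dist_J(w,W_E)=\min_{z\in W_E}\|w-z\|_J$.

\subsection{Tools and inequalities}
An average of $n$ independent copies of a random variable $Z$ differs from $\E Z$ by at
most $(\E|Z|^2/n)^{1/2}$ in expectation. Medians turn such a bound into one that holds with
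high probability.

\begin{fact}\label{fac:median}
Suppose $\E|X-\theta|\le\gamma$. Take $O(\log(2/\rho))$ independent copies of $X$, and form
the medians of their real and imaginary parts. With probability at least $1-\rho$, the
resulting complex number is within $6\gamma$ of $\theta$.
\end{fact}
\begin{proof}
By Markov's inequality, each copy is within $4\gamma$ of $\theta$ with probability at least
$3/4$. By the Chernoff bound, more than half of the copies are this close with probability
at least $1-\rho$. The error is then at most $4\sqrt2\gamma$.
\end{proof}

\section{Bounding the Maximum of a Fourier-sparse Signal}\label{sec:max}

We first show that a sparse signal cannot concentrate on a very short interval.

\begin{lemma}\label{lem:max}
For every $k\ge1$, every $k$-Fourier-sparse $u$, and every interval $J$,
\[
\max_{t\in J}|u(t)|^2\le\frac{16k^4}{|J|}\,\|u\|_J^2 .
\]
\end{lemma}
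\begin{proof}
By rescaling and reflecting, we may assume that $J=[0,1]$ and $t\in[0,\frac12]$. We will
write $u(t)$ as an integral of $u$ against a function of small $L^2$ norm.

Let $\alpha=2k^2$. The exponential density $\alpha e^{-\alpha s}$ on $[0,\infty)$ has
Fourier transform $\alpha/(\alpha+2\pi\i\xi)$, which is always within distance $1$ of $1$.
Let $\kappa$ be this density conditioned on $[0,\frac1{2k}]$. The conditioning changes it
by $2e^{-k}$ in $L^1$, so
\[
\sup_\xi|1-\wh\kappa(\xi)|\le1+2e^{-k},\qquad
\|\kappa\|_{L^2}^2\le\sup\kappa=\frac{2k^2}{1-e^{-k}}\le4k^2 .
\]
Let $f_1,\dots,f_k$ be the frequencies of $u$, and define
\[
\kappa_j(s)=\kappa(s)e^{-2\pi\i f_js},\qquad
\nu_0=\Dirac,\qquad \nu_j=\nu_{j-1}*(\Dirac-\kappa_j).
\]
Since $\wh\kappa_j(-f_j)=1$, the transform of $\nu_k$ vanishes at every $-f_j$. Telescoping
gives $\nu_k=\Dirac-h$, where $h=\sum_{j=1}^k\kappa_j*\nu_{j-1}$ is supported on
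$[0,\frac12]$. By Fact~\ref{fac:kill},
\[
u(t)=\int_0^{1/2}u(t+s)h(s)\dd s .
\]
For each $j\le k$ we have $\sup|\wh\nu_{j-1}|\le(1+2e^{-k})^{k-1}\le2$. Plancherel's
theorem therefore gives $\|h\|_{L^2}\le k\cdot2k\cdot2$, and Cauchy--Schwarz gives
$|u(t)|\le4k^2\|u\|$.
\end{proof}

\section{Filter Functions}\label{sec:filter}

We use two cutoffs, one just inside $I$ and one just outside it.

\begin{definition}
Let $\beta$ be the uniform probability density on $[-\frac\eta{2p},\frac\eta{2p}]$, and put
$H_a=\mathbf 1_{I_{a+1/2}}*\beta^{*p}$. Our filters are $H=H_{-1}$ and $H^+=H_0$.
\end{definition}

The function $H_a$ takes values in $[0,1]$, equals $1$ on $I_a$, and vanishes outside
$I_{a+1}$. Thus $H$ vanishes outside $I$, while $H^+=1$ on $I$.

A value of $H$ takes $O(p^2)$ time to compute. Indeed, it is a difference of two values of
the distribution function of a sum of $p$ uniform variables. For variables on $[0,1]$, that
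function is $\tau\mapsto\frac1{p!}\sum_{j=0}^p(-1)^j\binom pj\max(\tau-j,0)^p$.

\begin{lemma}\label{lem:filter}
Let $u$ be a Fourier-sparse signal whose set of frequencies $\Lambda$ has size at most $k$.
\begin{description}
\item[Property I.] $\|u\|_I\le2\|uH\|$.
\item[Property II.] If $B(\Lambda,\Delta)\subseteq E\subseteq\Z$, then $\|Q_E(uH)\|$ and
$\|Q_E(uH^+)\|$ are both at most $\delta\|u\|_I$.
\end{description}
\end{lemma}

\begin{proof}[Proof of Property I]
The set $I_2\setminus I_{-1}$ has measure $6\eta$, and $|I_2|\ge\frac12$. By
Lemma~\ref{lem:max} on $I_2$, this set carries at most a fraction
$6\eta\cdot32k^4=\frac34$ of $\|u\|_{I_2}^2$. Hence
\begin{equation}\label{eq:edge}
\|u\|_{I_2}\le2\|u\|_{I_{-1}} .
\end{equation}
The claim follows because $I\subset I_2$ and $H=1$ on $I_{-1}$.
\end{proof}

\begin{proof}[Proof of Property II]
Let $a\in\{-1,0\}$. Fix an integer $m$ with $\lambda:=\dist(m,\Lambda)>\Delta$, and put
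$w(t)=u(t)e^{-2\pi\i mt}$. Let $\mu$ be the distribution of
\[
\sum_{f\in\Lambda}\frac{b_f}{2|f-m|},\qquad
b_f\text{ independent and uniform in }\{0,1\}.
\]
It is supported on $[0,\frac k{2\lambda}]$. For each $f\in\Lambda$ we have
$\wh\mu(m-f)=0$, because the term indexed by $f$ contributes the factor
$(1+e^{\pm\pi\i})/2=0$.

The frequencies of $w$ are the numbers $f-m$. So Fact~\ref{fac:kill} and Fubini's theorem
give $\int w\cdot(\psi*\mu)=0$ for every bounded, compactly supported $\psi$. In other
words, replacing $\psi$ by $\psi*(\Dirac-\mu)$ does not change $\int w\psi$. Starting from
$\psi=H_a$ and doing this $p$ times, we obtain
\[
\wh{uH_a}(m)=\int_\R w\Psi,\qquad\text{where }
\Psi=H_a*(\Dirac-\mu)^{*p}=\mathbf 1_{I_{a+1/2}}*(\beta-\beta*\mu)^{*p}.
\]
Since $\frac{pk}{2\lambda}\le\frac\eta4$, the function $\Psi$ is supported on $I_2$.
Translating $\beta$ by $s$ changes it by at most $2|s|p/\eta$ in $L^1$, so
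\[
\|\beta-\beta*\mu\|_{L^1}\le\frac{kp}{\eta\lambda}=\frac\Delta{2\lambda}
\qquad\text{and hence}\qquad
\sup|\Psi|\le\Bigl(\frac\Delta{2\lambda}\Bigr)^p\le2^{-p}\,\frac\Delta\lambda .
\]
By Cauchy--Schwarz and~\eqref{eq:edge}, $\int_{I_2}|w|\le2\|u\|_I$. Therefore
$|\wh{uH_a}(m)|\le2\cdot2^{-p}(\Delta/\lambda)\|u\|_I$.

Now sum over $m\notin E$. On each side of each $f\in\Lambda$, the integers at distance more
than $\Delta$ contribute at most $\sum_{j\ge0}\Delta^2/(\Delta+j)^2\le2\Delta$ to the sum
of $(\Delta/\lambda)^2$. By Parseval's identity and the choice of $p$,
\[
\|Q_E(uH_a)\|^2\le4\cdot4^{-p}\cdot4k\Delta\,\|u\|_I^2
=2^{13}k^6\,p\,4^{-p}\|u\|_I^2\le\delta^2\|u\|_I^2 .\qedhere
\]
\end{proof}

\section{Fitting a Known Set of Frequencies}\label{sec:fit}

Both loops use the following rough projection onto $W_E$.

\begin{lemma}\label{lem:fit}
Let $E$ be a set of $d\ge1$ integers, $J$ an interval, and $r\in L^2(J)$. Procedure
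$\textsc{Fit}(r,E,J,\rho)$ returns $w\in W_E$ such that, with probability at least $1-\rho$,
\[
\|r-w\|_J\le\dist_J(r,W_E)+\tfrac14\|r\|_J .
\]
Its number of evaluations of $r$ and its running time are $\poly(d)\log(2/\rho)$.
\end{lemma}
\begin{proof}
The inner products of the exponentials on $J$ have a closed form, so Gram--Schmidt gives an
orthonormal basis $\phi_1,\dots,\phi_d$ of $W_E\subset L^2(J)$ in time $O(d^3)$. Each
$\phi_j$ is $d$-Fourier-sparse. For $t$ uniform in $J$, the variable
$Z_j=|J|\,r(t)\overline{\phi_j(t)}$ has mean $c_j=\int_Jr\overline{\phi_j}$, and
Lemma~\ref{lem:max} gives
\[
\E|Z_j|^2=|J|\int_J|r|^2|\phi_j|^2\le16d^4\|r\|_J^2 .
\]
Average $96^2d^5$ copies of $Z_j$, and apply Fact~\ref{fac:median} to this average with
failure probability $\rho/d$. With probability at least $1-\rho$, we get estimates with
$|\wt c_j-c_j|\le\|r\|_J/(4\sqrt d)$ for all $j$. Then $w=\sum_j\wt c_j\phi_j$ is within
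$\frac14\|r\|_J$ of the orthogonal projection of $r$ onto $W_E$.
\end{proof}

\section{Frequency Recovery}\label{sec:freq}

This section analyzes the first loop.

\begin{theorem}\label{thm:freq}
Procedure \textsc{FrequencyRecovery} returns a nonempty set $L$ of
$\poly(k,\log(1/\delta))$ integers such that, with probability at least $1-2^{-k-1}$,
\[
\|Q_L(x^*H)\|\le4\N .
\]
It takes $\poly(k,\log(1/\delta))\log(FT)$ samples and
$\poly(k,\log(1/\delta))\log^2(FT)$ time.
\end{theorem}

\subsection{Finding the heavy coefficients}

\begin{lemma}\label{lem:heavy}
Let $r\in L^2[0,1]$, $N\ge2$, and $0<\epsilon<1$, and put $M=\lceil4/\epsilon^2\rceil$.
Procedure $\textsc{FindHeavy}(r,N,\epsilon,\rho)$ returns at most $M$ integers. With
probability at least $1-\rho$, they include every integer $m\in[-N,N]$ with
$|\wh r(m)|>\epsilon\|r\|$. The procedure makes $O(\epsilon^{-4}\log(M/\rho)\log N)$
evaluations of $r$ and takes $O(\epsilon^{-6}\log(M/\rho)\log^2N)$ further time.
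\end{lemma}
\begin{proof}
Extend $r$ with period $1$. For a modulus $q$ and a residue $a$, the part of $r$ with
frequencies congruent to $a$ modulo $q$ is
\[
r_a(t)=\frac1q\sum_{j=0}^{q-1}r(t+j/q)\,e^{-2\pi\i aj/q}.
\]
Give $a$ the score $\sigma_a=\int_0^1|r_a|$. Since
$|\wh{r_a}(m)|\le\sigma_a\le\|r_a\|$ and the $r_a$ are orthogonal,
\begin{equation}\label{eq:score}
\sigma_a\ge|\wh r(m)|\quad\text{whenever }m\equiv a\ (\mathrm{mod}\ q),
\qquad\qquad \sum_{a=0}^{q-1}\sigma_a^2\le\|r\|^2 .
\end{equation}

\emph{Estimating the scores.} Let $n=\lceil(48/\epsilon)^2\rceil$. Independently and
uniformly, draw $t_1,\dots,t_n\in[0,1]$ and $j_1,\dots,j_n\in\{0,\dots,q-1\}$, and put
\[
X_a=\frac1n\sum_{i=1}^n|Y_i|,\qquad
Y_i=\frac1n\sum_{l=1}^nr(t_i+j_l/q)\,e^{-2\pi\i aj_l/q}.
\]
Given $t_i$, the terms of $Y_i$ are independent with mean $r_a(t_i)$. Each point
$t_i+j_l/q$ is uniform modulo $1$, so $\E|Y_i-r_a(t_i)|^2\le\|r\|^2/n$. Also, the variables
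$|r_a(t_i)|$ are independent, with mean $\sigma_a$ and second moment at most $\|r\|^2$.
Together these give $\E|X_a-\sigma_a|\le2\|r\|/\sqrt n$. By Fact~\ref{fac:median}, a median
of copies of $X_a$ estimates $\sigma_a$ within $\epsilon\|r\|/4$. The same evaluations of
$r$ serve for every $a$.

\emph{The search.} Let $b$ be the least positive integer with $b^b>2N$. Then $b\ge2$ and
$b\log b=O(\log N)$. Start with the single residue class modulo $1$. For
$q=b,b^2,\dots,b^b$ in turn:
\begin{enumerate}
\item split each surviving class modulo $q/b$ into its $b$ classes modulo $q$;
\item estimate their scores from fresh samples, each with failure probability
$\rho/(Mb^2)$;
\item keep the $M$ classes with the largest estimates, or all of them if there are fewer.
\end{enumerate}
Each final class contains at most one integer of $[-N,N]$. Return these integers.

At most $Mb^2$ scores are estimated, so with probability at least $1-\rho$ every estimate
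is accurate. Suppose so, and let $|\wh r(m)|>\epsilon\|r\|$. By~\eqref{eq:score}, whenever
the class of $m$ is examined, its estimate exceeds $\frac34\epsilon\|r\|$. Any class with
such an estimate has score above $\frac12\epsilon\|r\|$, and by~\eqref{eq:score} there are
at most $M$ of those. Hence the class of $m$ is never discarded.

The number of evaluations is
$O(n^2\cdot b\log(Mb^2/\rho))=O(n^2\log(M/\rho)\log N)$. Each is used for at most
$Mb=O(M\log N)$ classes, which gives the time bound.
\end{proof}

\subsection{Iterating on the residual}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Let $y=xH$ on $I$ and $y=0$ on the rest of $[0,1]$. An evaluation of $y$ needs at most one
sample of $x$. Put
\[
N=2FT+\Delta,\qquad
\epsilon=\frac1{4\sqrt{k(2\Delta+1)}},\qquad
\rho=\frac{2^{-k}}{4R}.
\]
Start with $L=\{0\}$ and $z=0$, and repeat the following $R$ times:
\[
r\leftarrow y-z,\qquad
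L\leftarrow L\cup\textsc{FindHeavy}(r,N,\epsilon,\rho),\qquad
z\leftarrow z+\textsc{Fit}(r,L,[0,1],\rho).
\]
Throughout, $z\in W_L$ and $|L|\le1+R\lceil4/\epsilon^2\rceil$, so the stated costs follow
from Lemmas~\ref{lem:fit} and~\ref{lem:heavy}. Every call uses fresh randomness, so all
$2R$ calls succeed with probability at least $1-2^{-k-1}$. Assume that they do.

Let $\Lambda$ be the set of frequencies of $x^*$, and let $S=B(\Lambda,\Delta)$. Then
$S\subseteq[-N,N]$ and $\epsilon\sqrt{|S|}\le\frac14$. By Property~II,
\[
\|Q_Sy\|\le\|gH\|+\|Q_S(x^*H)\|\le\N .
\]
Consider one round, just after $L$ has been enlarged. Every $m\in S\setminus L$ satisfies
$|\wh y(m)|=|\wh r(m)|\le\epsilon\|r\|$. Hence
\[
\dist_{[0,1]}(r,W_L)=\|Q_Ly\|\le\|Q_Sy\|+\|P_{S\setminus L}\,y\|\le\N+\tfrac14\|r\| .
\]
By Lemma~\ref{lem:fit}, the next residual has norm at most $\N+\frac12\|r\|$. After $R$
rounds, $\|y-z\|\le2\N+2^{-R}\|y\|\le3\N$. Since $z\in W_L$,
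\[
\|Q_L(x^*H)\|\le\|x^*H-z\|\le\|gH\|+\|y-z\|\le4\N .\qedhere
\]
\end{proof}

\section{Signal Recovery}\label{sec:signal}

\subsection{Removing the filter}
A list that captures the filtered signal also captures the unfiltered one, once it is
widened a little.

\begin{lemma}\label{lem:cover}
Let $L\subset\Z$ be finite and nonempty, and let $L'=B(L,(2k+1)\Delta)$. Then
\[
\dist_I(x^*,W_{L'})\le5\|Q_L(x^*H)\|+6\delta\|x^*\|_I .
\]
\end{lemma}
\begin{proof}
There are at most $k$ distances $\dist(f,L)$, as $f$ ranges over the frequencies of $x^*$.
So for some $j\in\{0,\dots,k\}$, none of them lies in $(2j\Delta,(2j+2)\Delta]$. Write
$x^*=u+v$, where $u$ consists of the terms with $\dist(f,L)\le2j\Delta$ and $v$ of the
rest. Let $E=B(L,(2j+1)\Delta)$, so that $L\subseteq E\subseteq L'$.

Every integer within $\Delta$ of a frequency of $u$ lies in $E$, and every integer within
$\Delta$ of a frequency of $v$ lies outside $E$. Thus Property~II applies to $u$ with the
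set $E$, and to $v$ with the set $\Z\setminus E$.

We first show that $v$ is small. Put $\gamma=\|Q_L(x^*H)\|$. From the identity
\[
vH=P_E(vH)+Q_E(x^*H)-Q_E(uH)
\]
and both properties of Lemma~\ref{lem:filter}, we get
\[
\tfrac12\|v\|_I\le\|vH\|\le\delta\|v\|_I+\gamma+\delta\|u\|_I
\le2\delta\|v\|_I+\gamma+\delta\|x^*\|_I .
\]
As $\delta\le\frac18$, this gives $\|v\|_I\le4\gamma+4\delta\|x^*\|_I$.

Next we approximate $u$. The function $w=P_E(uH^+)$ lies in $W_{L'}$. Since $H^+=1$ on $I$,
Property~II gives $\|u-w\|_I\le\|Q_E(uH^+)\|\le\delta\|u\|_I$. Therefore
\[
\|x^*-w\|_I\le\|v\|_I+\delta\|u\|_I\le\tfrac98\|v\|_I+\delta\|x^*\|_I
\le5\gamma+6\delta\|x^*\|_I .\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Obtain $L$ from Theorem~\ref{thm:freq}, and let $L'=B(L,(2k+1)\Delta)$, a set of
$\poly(k,\log(1/\delta))$ integers. Start with $\wt x=0$, and repeat the following $R$
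times, with $\rho=2^{-k}/(4R)$:
\[
\wt x\leftarrow\wt x+\textsc{Fit}(x-\wt x,L',I,\rho).
\]
The output lies in $W_{L'}$, so it is $\poly(k,\log(1/\delta))$-Fourier-sparse, and it
stays so when we undo the change of variables. This loop adds only
$\poly(k,\log(1/\delta))$ to the number of samples and to the time.

With probability at least $1-2^{-k}$, the guarantee of Theorem~\ref{thm:freq} holds and all
$R$ fits succeed. In that case Lemma~\ref{lem:cover} gives
\[
\dist_I(x,W_{L'})\le\|g\|_I+20\N+6\delta\|x^*\|_I\le27\N .
\]
Since $\wt x\in W_{L'}$ at all times, $x-\wt x$ has the same distance to $W_{L'}$ as $x$.
By Lemma~\ref{lem:fit}, each round therefore replaces $\|x-\wt x\|_I$ by at most
$27\N+\frac14\|x-\wt x\|_I$. After $R$ rounds,
\[
\|x-\wt x\|_I\le36\N+4^{-R}\|x\|_I\le37\N ,
\]
and so $\|\wt x-x^*\|_I\le37\N+\|g\|_I\le38\N$.
\end{proof}

\appendix
\section{Algorithm}\label{sec:alg}

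Algorithm~\ref{alg:main} collects the two loops, in the time coordinate of
Section~\ref{sec:prelim} and with $N,\epsilon,\rho$ as in the proof of
Theorem~\ref{thm:freq}. Procedures \textsc{Fit} and \textsc{FindHeavy} are specified in the
proofs of Lemmas~\ref{lem:fit} and~\ref{lem:heavy}.

\begin{algorithm}[ht]
\caption{Fourier-sparse interpolation}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{FrequencyRecovery}{$x$} --- Theorem~\ref{thm:freq}
  \State $L\gets\{0\}$, \ $z\gets0$
  \For{$i=1\to R$}
    \State $L\gets L\cup\textsc{FindHeavy}(xH-z,N,\epsilon,\rho)$
    \State $z\gets z+\textsc{Fit}(xH-z,L,[0,1],\rho)$
  \EndFor
  \State \Return $L$
\EndProcedure
\Procedure{SignalRecovery}{$x$} --- Theorem~\ref{thm:main}
  \State $L'\gets B(\textsc{FrequencyRecovery}(x),(2k+1)\Delta)$, \ $\wt x\gets0$
  \For{$i=1\to R$}
    \State $\wt x\gets\wt x+\textsc{Fit}(x-\wt x,L',I,\rho)$
  \EndFor
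  \State \Return $\wt x$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\end{document}
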